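\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The One Dimensional Coulomb Potential $-Ze^{2}/|X|$\\ in the Presence of a Minimal Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the attractive one dimensional Coulomb potential $-Ze^{2}/|X|$ in quantum mechanics with a minimal length, where the known exact solutions concern the odd potential $-Ze^{2}/X$. For a class of deformed algebras containing the quadratic and the exponential ones, we prove that the Bohr--Sommerfeld action of the $k$-th level lies in $(k/2,(k+1)/2]$, for every charge and every minimal length. Both ends are optimal. For the quadratic algebra we solve the problem exactly, with independent charges on the two half-lines. For a small minimal length we obtain a spectral condition common to the whole class, with an error uniform in the level. Every second level is shifted by the inverse logarithm of the minimal length.
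\end{abstract}

\section{Introduction}

Kempf, Mangano and Mann \cite{kmm} showed that the commutator $[X,P]=i\hbar(1+\beta P^{2})$ leads to a quantum mechanics with a smallest uncertainty in position, a feature suggested by several approaches to quantum gravity \cite{hoss}. The same happens for $[X,P]=i\hbar f(P)$ whenever $1/f$ is integrable \cite{mnt}. Singular potentials are the natural test of these theories, since they are the most sensitive to short distances.

Nouicer \cite{nouicer} treated the delta potential and the potential $-Ze^{2}/X$ for $f=\exp(P^{2}/\mu^{2})$, obtaining the Coulomb levels from an expansion in $1/\mu^{2}$. The potential $-Ze^{2}/X$ was solved exactly for the Kempf algebra by Fityo, Vakarchuk and Tkachuk \cite{fvt}, for an algebra with maximal momentum by Pedram \cite{pedram}, and for every $f$ by Samar and Tkachuk \cite{st}. This potential is repulsive on one half-line, and it is solvable because multiplication by $X$ gives a first order differential equation. The method fails for the potential $-Ze^{2}/|X|$ of the one dimensional hydrogen atom \cite{loudon}, since $|X|$ is not a differential operator. The closest results known to us concern a half-line equation truncated at first order in $\beta$ \cite{zarrin}, and the nearest neighbour lattice, where the Coulomb recurrence is solvable \cite{kvit,aunola} and shifted lattices have been studied numerically \cite{louko}. The three dimensional atom has been treated perturbatively and numerically \cite{brau,benczik,stetsko}.

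Here we treat $-Ze^{2}/|X|$ without truncating the algebra. In section 2 we define a class of deformations and show that it contains those of \cite{kmm,nouicer,pedram}. In section 3 we recall the delta potential, whose energy serves as a scale for the Coulomb levels. In section 4 we prove the main result, Eq.~(\ref{main}), which places each Coulomb level in its own interval. In section 5 we derive the exact spectral condition (\ref{exact}) for the Kempf algebra, which contains the problem of \cite{fvt} as a special case. In section 6 we obtain all the levels for a small minimal length, Eq.~(\ref{asym}). Section 7 contains our conclusions.

\section{Quantum mechanics with minimal length}

Let $[X,P]=i\hbar f(P)$, where $f$ is even, continuous and positive on $(-p_{*},p_{*})$, $p_{*}\le\infty$, and $f(0)=1$. We assume that $b=\int_{0}^{p_{*}}dp/f$ is finite. The minimal length is then $(\Delta x)_{\min}=\pi\hbar/2b$ \cite{mnt}. We put
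\begin{equation}
\ell=2(\Delta x)_{\min},\qquad t=\frac{\pi}{b}\int_{0}^{p}\frac{dp'}{f(p')},\qquad T(t)=\left(\frac{\ell p}{\hbar}\right)^{2}.
\end{equation}
The states belong to $L^{2}(-\pi,\pi)$, where $X=i\ell\,d/dt$ and $P^{2}=(\hbar/\ell)^{2}T(t)$, with $T(t)\sim t^{2}$ near $t=0$. The representation of \cite{nouicer} is brought to this form by multiplying the wave function by $\sqrt{f}$. For the Kempf algebra $T=4\tan^{2}(t/2)$. For the polymer algebra $f=\sqrt{1-\beta p^{2}}$ we have $T=4\sin^{2}(t/2)$, the kinetic energy of the nearest neighbour lattice.

The operator $X$ has a family of self-adjoint extensions \cite{kmm,st}. The invertible ones, $X_{\theta}$ with $0<\theta<1$, are given by
\begin{equation}
\Psi(-\pi)=e^{2\pi i\theta}\Psi(\pi),\qquad X_{\theta}e_{n}=\ell(n+\theta)e_{n},\qquad e_{n}=\frac{e^{-i(n+\theta)t}}{\sqrt{2\pi}},\quad n\in\mathbb{Z}. \label{bc}
\end{equation}
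We define $|X|=\ell K$, where $K$ is the positive square root of $-d^{2}/dt^{2}$ with one of the following boundary conditions. The quasi-periodic condition (\ref{bc}) gives $|X|=|X_{\theta}|$. The Dirichlet condition $\Psi(\pm\pi)=0$ gives the modulus $(X^{\dagger}X)^{1/2}$ of the symmetric operator $X$ itself, with eigenvalues $j(\Delta x)_{\min}$, $j\ge1$. Our results cover all these choices. In each case $K^{-1}$ is compact, and the domain of $K$ consists of the functions in $H^{1}(-\pi,\pi)$ obeying the boundary condition.

Let $\mathcal{P}$ be the set of even functions $R$ that are holomorphic for $|\re t|<\pi$, real for real $t$, and satisfy $\im R\ge0$ in
\[
Q=\{0<\re t<\pi,\ \im t>0\}.
\]
We call the deformation \emph{admissible} if $T$ extends to a function in $\mathcal{P}$. The variable $\zeta=\sin^{2}(t/2)$ maps $Q$ onto the upper half-plane. It identifies $\mathcal{P}$ with the Pick functions of $\zeta$ that are holomorphic off $[1,\infty)$ and real on $(-\infty,1)$. By the Nevanlinna representation \cite{donoghue} these are exactly the functions
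\begin{equation}
R(t)=R(0)+\int_{[0,1]}\frac{4\zeta}{1-\lambda\zeta}\,d\omega(\lambda), \label{nev}
\end{equation}
with $\omega$ a finite positive measure. For $R=T$ we have $R(0)=0$, and $\omega$ has total mass one. Hence every admissible deformation lies between the polymer and the Kempf ones,
\begin{equation}
4\sin^{2}(t/2)\le T(t)\le4\tan^{2}(t/2),\qquad -\pi<t<\pi. \label{sandwich}
\end{equation}

We now construct the conformal map on which the paper rests. Take $R\in\mathcal{P}$ with $R(0)>0$. Then $R\ge R(0)$ on $(-\pi,\pi)$, and we set
\begin{equation}
\Phi(t)=\int_{0}^{t}\frac{dt'}{R(t')},\qquad L=\Phi(\pi),\qquad S_{L}=\{|\re s|<L,\ \im s>0\}. \label{phi}
\end{equation}
For $s=s_{1}+is_{2}$ with $|s_{1}|<L$ and $s_{2}\ge0$, define $\tau(s)=t_{1}+it_{2}$ by
\begin{equation}
\frac{\partial\tau}{\partial s_{2}}=iR(\tau),\qquad \tau(s_{1})=\Phi^{-1}(s_{1}). \label{flow}
\end{equation}
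We must show that the solution exists for all $s_{2}\ge0$. Let first $s_{1}>0$. The trajectory enters $Q$, where $\partial t_{1}/\partial s_{2}=-\im R\le0$, so that $t_{1}\le\tau(s_{1})<\pi$. It cannot reach the imaginary axis, which is invariant because $R$ is real there. It cannot return to the real axis, where $\partial t_{2}/\partial s_{2}=R>0$. It remains to bound $t_{2}$. We have
\[
2\zeta=1-\cos t_{1}\cosh t_{2}+i\sin t_{1}\sinh t_{2}.
\]
For $t_{2}\ge2$ the real part is negative if $t_{1}\le\pi/3$, and is at most a constant times the imaginary part if $\pi/3\le t_{1}\le\tau(s_{1})$. Thus $\re\zeta\le C\im\zeta$ with some $C>0$. Since
\[
\frac{\zeta}{1-\lambda\zeta}=\frac{\zeta-\lambda|\zeta|^{2}}{|1-\lambda\zeta|^{2}},
\]
Eq.~(\ref{nev}) gives $\re R\le R(0)+C\im R$. This says that $\partial(t_{2}+Ct_{1})/\partial s_{2}\le R(0)$ as long as $t_{2}\ge2$. Therefore $t_{2}\le2+C\pi+R(0)s_{2}$ and the solution is global. The case $s_{1}<0$ is symmetric, and for $s_{1}=0$ we use $R(it_{2})\le R(0)$.

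The functions $\partial\tau/\partial s_{1}$ and $R(\tau)$ both solve $\partial y/\partial s_{2}=iR'(\tau)y$, and they agree at $s_{2}=0$. They are therefore equal, which is the Cauchy--Riemann equation for $\tau$. If $\tau(s)=\tau(s')$ with $s_{2}\ge s_{2}'$, following (\ref{flow}) backwards shows that $\tau(s-is_{2}')=\tau(s_{1}')$ is real, whence $s=s'$. With the Schwarz reflection principle we obtain the following property.

\medskip
\noindent\emph{The inverse $\tau$ of $\Phi$ extends holomorphically to $|\re s|<L$. It maps $S_{L}$ one-to-one into $S_{\pi}$, and the right half of $S_{L}$ into $Q$.}
\medskip

This gives a simple way of checking admissibility. Let $f$ be admissible and let $R\in\mathcal{P}$ with $R(0)=1$. The deformation $f(p)R(t(p))$ has the kinetic function $(\pi/L)^{2}T(\tau(Lt/\pi))$, so it is admissible too. In particular we may always multiply $f$ by $1+\beta p^{2}$, with any $\beta>0$. Admissibility also survives limits in which $1/f$ converges in $L^{1}$. Indeed $T$ then converges pointwise, and the probability measures in (\ref{nev}) have a weakly convergent subsequence. The Kempf and polymer algebras are admissible, with $\omega$ concentrated at $1$ and at $0$. Hence so are all finite products $\prod_{j}(1+\beta_{j}p^{2})$, and so is the deformation of \cite{nouicer},
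\begin{equation}
e^{p^{2}/\mu^{2}}=\lim_{j\to\infty}\left(1+\frac{p^{2}}{j\mu^{2}}\right)^{j},\qquad(\Delta x)_{\min}=\frac{\sqrt{\pi}\,\hbar}{\mu}.
\end{equation}
Starting from the Kempf algebra with $R=(1-\zeta)^{-\alpha}$, $0\le\alpha\le1$, we also obtain all real powers $\ge1$ of $1+\beta p^{2}$. Starting from the sharp cut-off $T=t^{2}$ with $R=(1-t^{2}/\pi^{2})^{-1}$, we obtain the deformation $(1-\beta p^{2})^{-1}$ of \cite{pedram}.

\section{One dimensional delta potential}

For bound states we write $E=-p_{0}^{2}/2m$ and $\epsilon=\ell p_{0}/\hbar>0$. The potential $-\kappa\delta(x)$ acts as the rank one operator $\Psi\mapsto-(\kappa/2\pi\ell)\int\Psi\,dt$. Its bound state is therefore proportional to $1/(T+\epsilon^{2})$, and one finds the known spectral condition \cite{nouicer,stdelta}
\begin{equation}
\kappa I(E)=1,\qquad I(E)=\frac{1}{2\pi\hbar}\int_{-p_{*}}^{p_{*}}\frac{dp}{f(p)\,(p^{2}/2m-E)}. \label{delta}
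\end{equation}
The function $I$ increases from $0$ to $\infty$ on $E<0$. We denote the unique root by $\mathcal{E}(\kappa)$, with $\mathcal{E}(\infty)=-\infty$. For the exponential deformation
\begin{equation}
I(E)=\frac{m}{\hbar p_{0}}\,e^{p_{0}^{2}/\mu^{2}}\operatorname{erfc}(p_{0}/\mu). \label{erfc}
\end{equation}
For any admissible deformation, integration of (\ref{sandwich}) gives
\begin{equation}
\frac{1}{\epsilon(2+\epsilon)}\le\frac{\hbar^{2}}{2m\ell}I(E)=\frac{1}{2\pi}\int_{-\pi}^{\pi}\frac{dt}{T+\epsilon^{2}}\le\frac{1}{\epsilon\sqrt{4+\epsilon^{2}}}. \label{Ibound}
\end{equation}

The quantity
\begin{equation}
\nu(E)=Ze^{2}I(E)
\end{equation}
is the classical action, in units of $2\pi\hbar$, of a Coulomb orbit on one half-line. The result of \cite{st} is that the levels of the odd potential $-Ze^{2}/X_{\theta}$ are given by $\nu(E)=n+\theta$, $n\ge0$.

\section{One dimensional Coulomb potential}

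Let $f$ be admissible and $Z>0$. With the Bohr radius $a_{B}=\hbar^{2}/mZe^{2}$ we have
\begin{equation}
H=\frac{P^{2}}{2m}-\frac{Ze^{2}}{|X|}=\frac{\hbar^{2}}{2m\ell^{2}}\left(T-gK^{-1}\right),\qquad g=\frac{2\ell}{a_{B}}.
\end{equation}
Since $K^{-1}$ is compact, $H$ is self-adjoint on the domain of $T$ and its negative spectrum is discrete. We denote the levels, repeated according to multiplicity, by $E_{0}\le E_{1}\le\dots$. In terms of $\varphi=K^{-1}\Psi$ the Schr\"{o}dinger equation reads
\begin{equation}
K\varphi=W\varphi,\qquad W=\frac{g}{T+\epsilon^{2}},\qquad\text{where}\quad\int_{-\pi}^{\pi}W\,dt=2\pi\nu(E). \label{stek}
\end{equation}
As in the Birman--Schwinger method, let $\sigma_{0}(E)\le\sigma_{1}(E)\le\dots$ be the eigenvalues of $K\varphi=\sigma W\varphi$. They are the min-max values of $\langle\varphi,K\varphi\rangle/\int W|\varphi|^{2}dt$. Each is continuous and strictly decreasing in $E$, and tends to infinity as $E\to-\infty$. The level $E_{k}$ is the root of $\sigma_{k}(E)=1$.

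The point is that $\langle\varphi,K\varphi\rangle$ is a two dimensional Dirichlet integral, and so is conformally invariant. For $\lambda>0$ we have the elementary inequality
\begin{equation}
\int_{0}^{\infty}\left(|v'|^{2}+\lambda^{2}|v|^{2}\right)dy\ge\lambda|v(0)|^{2}, \label{elem}
\end{equation}
with equality for $v=e^{-\lambda y}$. Let $u(t_{1},t_{2})\in H^{1}(S_{\pi})$ obey the boundary condition of $K$ in the variable $t_{1}$, and let $\varphi=u(\cdot,0)$. Expanding in the eigenfunctions of $K$, we get
\begin{equation}
\int_{S_{\pi}}|\nabla u|^{2}\ge\langle\varphi,K\varphi\rangle,\qquad\text{with equality for }u=e^{-t_{2}K}\varphi. \label{dir}
\end{equation}
Thus (\ref{stek}) is a weighted Steklov problem, and $\theta$ plays the role of the Aharonov--Bohm flux of \cite{cps}. Conformal transplantation \cite{hps} and comparison with a vertical strip \cite{bkps} are classical tools for such problems. What makes them applicable here is the map $\tau$ of section 2, taken for $R=1/W\in\mathcal{P}$. For this choice $L=\pi\nu$, and $ds_{1}=W\,dt$ on the real axis.

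We begin with a lower bound for $\sigma_{k}$. Let $\varphi$ be a finite combination of eigenfunctions of $K$, and put $u=e^{-t_{2}K}\varphi$ and $v=u\circ\tau$. The function $v$ is bounded, and continuous up to the base of $S_{L}$. Let $v_{j}(s_{2})$, $j\ge0$, be its coefficients in the orthonormal basis of $L^{2}(-L,L)$ proportional to $\cos[j(s_{1}+L)/2\nu]$. Since $\tau$ is conformal and one-to-one,
\begin{equation}
\langle\varphi,K\varphi\rangle=\int_{S_{\pi}}|\nabla u|^{2}\ge\int_{S_{L}}|\nabla v|^{2}\ge\sum_{j\ge0}\frac{j}{2\nu}|v_{j}(0)|^{2}, \label{low}
\end{equation}
where the last step is (\ref{elem}). The numbers $v_{j}(0)$ are the coefficients of $\varphi\circ\Phi^{-1}$, so $\sum_{j}|v_{j}(0)|^{2}=\int W|\varphi|^{2}dt$. By density and Fatou's lemma, the inequality between the outer members of (\ref{low}) holds on the whole form domain of $K$. Imposing the $k$ linear conditions $v_{0}(0)=\dots=v_{k-1}(0)=0$, we find $\sigma_{k}\ge k/2\nu$.

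For the upper bound consider on $S_{L}$ the span of the $k+1$ functions
\[
e^{-js_{2}/2\nu}\sin[j(s_{1}+L)/2\nu],\qquad j=1,\dots,k+1.
\]
On this span $\int|\nabla v|^{2}\le\frac{k+1}{2\nu}\int|v(s_{1},0)|^{2}ds_{1}$. The functions vanish on the vertical sides. We can therefore approximate them in $H^{1}(S_{L})$ by smooth functions with compact support in $\{|s_{1}|<L,\ s_{2}\ge0\}$, with an arbitrarily small loss in this inequality. For such a function $v$ we put $u=v\circ\tau^{-1}$ on $\tau(S_{L})$ and $u=0$ elsewhere in $S_{\pi}$. Then $u$ vanishes near $t_{1}=\pm\pi$, so it obeys every one of our boundary conditions. It has the same Dirichlet integral as $v$, and $\int W|u(t,0)|^{2}dt=\int|v(s_{1},0)|^{2}ds_{1}$. Eq.~(\ref{dir}) and the min-max principle now give the second of the inequalities
\begin{equation}
\frac{k}{2\nu(E)}\le\sigma_{k}(E)\le\frac{k+1}{2\nu(E)}. \label{sig}
\end{equation}
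Since $\nu\to\infty$ as $E\to0$, the level $E_{k}$ exists for every $k$, and $k\le2\nu(E_{k})\le k+1$.

Let us show that $2\nu(E_{k})=k$ is impossible. This is clear for $k=0$. Suppose that it holds for some $k\ge1$. In the span of the eigenfunctions belonging to $\sigma_{0},\dots,\sigma_{k}=1$, choose $\varphi\ne0$ with $v_{j}(0)=0$ for $j<k$. Then $\langle\varphi,K\varphi\rangle\le\int W|\varphi|^{2}dt$, and (\ref{low}) forces equality, with $v_{j}(0)=0$ for $j>k$. Hence $K\varphi=W\varphi$ and, up to a factor, $\varphi=\cos(\Phi+L)$. The end values of this function are $1$ and $(-1)^{k}$. They violate the boundary condition unless it is (\ref{bc}) with $\theta=1/2$, and $k$ is odd.

In this remaining case we may take
\[
\varphi=\sin\Phi=\sum_{n\ge0}A_{n}\sin(n+\tfrac12)t,\qquad A_{n}\in\mathbb{R},\quad\sum n^{2}A_{n}^{2}<\infty.
\]
Integrating $K\varphi=-(\cos\Phi)'$ from $t$ to $\pi$, where $\cos\Phi=0$, we get $\cos\Phi=\sum A_{n}\cos(n+\frac12)t$. Thus $e^{i\Phi}=e^{it/2}B(e^{it})$ with $B(z)=\sum A_{n}z^{n}$. The function $B$ is continuous on the closed disc and has modulus one on the circle, so it is a finite Blaschke product. By analytic continuation
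\[
W=\frac12+\frac{zB'(z)}{B(z)},\qquad z=e^{it},
\]
throughout the strip. Suppose that $B$ has a zero $e^{it_{0}}\neq0$ of order $j$. As $B$ has real coefficients, we may take $0\le\re t_{0}\le\pi$, and near $t_{0}$ we have $W\simeq-ij/(t-t_{0})$. If $\re t_{0}>0$, then $\im W>0$ at the points of $Q$ just to the left of $t_{0}$, contrary to $1/W\in\mathcal{P}$. If $\re t_{0}=0$, then $R=1/W$ vanishes on the imaginary axis. This too is impossible, since $R(it_{2})$ decreases with $t_{2}>0$ by (\ref{nev}) and has a positive limit by the last formula. So $B$ is a monomial and $W$ is constant, which is false. We have proved our main result.

\medskip
\noindent\emph{For every admissible deformation, every $Z>0$ and each choice of $|X|$ in section 2, there are infinitely many bound states, and}
\begin{equation}
\boxed{\ \frac{k}{2}<\nu(E_{k})\le\frac{k+1}{2},\qquad k=0,1,2,\dots\ } \label{main}
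\end{equation}
\medskip

The intervals in (\ref{main}) are disjoint, so no level is degenerate. The number of levels not exceeding $E$ differs from the semiclassical value $2\nu(E)$ by less than one, at every $E<0$. Eq.~(\ref{main}) also says that the Coulomb levels interlace with the energies of delta potentials,
\begin{equation}
\mathcal{E}\left(\frac{2Ze^{2}}{k}\right)<E_{k}\le\mathcal{E}\left(\frac{2Ze^{2}}{k+1}\right).
\end{equation}
For the algebra of \cite{nouicer}, with $E_{k}=-p_{k}^{2}/2m$, Eq.~(\ref{erfc}) gives for all $\mu$
\begin{equation}
k<\frac{2mZe^{2}}{\hbar p_{k}}\,e^{p_{k}^{2}/\mu^{2}}\operatorname{erfc}(p_{k}/\mu)\le k+1.
\end{equation}
From (\ref{Ibound}) we also get bounds that involve the deformation only through the minimal length,
\begin{equation}
\left(\sqrt{1+\frac{2g}{k+1}}-1\right)^{2}\le\frac{2m\ell^{2}}{\hbar^{2}}|E_{k}|<2\sqrt{1+\frac{g^{2}}{k^{2}}}-2,
\end{equation}
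the second one for $k\ge1$. For the ground state the middle member is at most $g\|K^{-1}\|$.

Neither end of (\ref{main}) can be improved, for any fixed admissible $f$ and any $k$. To see this, let $Z\to\infty$ with $0<\theta\le1/2$ fixed. Then $E_{k}\to-\infty$ by (\ref{main}), and $W/\nu\to1$ pointwise and boundedly. Since $K^{-1/2}$ is compact, $K^{-1/2}(W/\nu)K^{-1/2}\to K^{-1}$ in norm. Hence $\nu(E_{k})$ tends to the $k$-th eigenvalue of $K$, which is $k/2+\theta$ for even $k$ and $(k+1)/2-\theta$ for odd $k$. These limits cover the interior of the interval.

Some hypothesis on $f$ is also needed. Introduce the Poisson kernel
\begin{equation}
\Pi_{r}(t)=\frac{1-r^{2}}{1-2r\cos t+r^{2}}=\sum_{n\in\mathbb{Z}}r^{|n|}e^{int},\qquad|r|<1,
\end{equation}
and take $W=1+\Pi_{r}$ with $r>0$. This weight is of the form (\ref{stek}), with $T$ proportional to the increasing function $1/W-1/W(0)$, and it has $\nu=2$. By the Schwarz inequality $\int\Pi_{r}|\varphi|^{2}dt\ge|\sum r^{|n|}\langle e_{n},\varphi\rangle|^{2}$. Therefore
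\[
K^{-1/2}WK^{-1/2}\ge\theta^{-1}|e_{0}\rangle\langle e_{0}|+|U\rangle\langle U|,\qquad U=\sum_{n}r^{|n|}|n+\theta|^{-1/2}e_{n}.
\]
The second eigenvalue of this rank two operator is at least its determinant divided by its trace, that is $\theta^{-1}(\|U\|^{2}-\theta^{-1})/(\|U\|^{2}+\theta^{-1})$. This tends to $1/\theta$ as $r\to1$. Rescaling the charge so that $\sigma_{1}=1$, we find $\nu(E_{1})\le2\theta+o(1)$, which violates (\ref{main}) for $\theta<1/4$.

\section{Exact spectrum for the Kempf algebra}

We now solve the Kempf and polymer problems, which are the two extremes in (\ref{sandwich}). We use $X_{\theta}$, and allow the potential to be $-Z_{+}e^{2}/|X|$ for $X>0$ and $-Z_{-}e^{2}/|X|$ for $X<0$, with nonzero charges of either sign. The corresponding couplings are $g_{\pm}$. The hydrogen atom is the case $Z_{-}=Z_{+}$, and the odd potential is the case $Z_{-}=-Z_{+}$.

In both algebras
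\begin{equation}
\frac{g}{T+\epsilon^{2}}=\eta\,\Pi_{r}-c,\qquad\nu=\eta-c, \label{pois}
\end{equation}
where
\begin{align}
&\text{Kempf }(\epsilon\ne2): & r&=\frac{2-\epsilon}{2+\epsilon}, & \eta&=\frac{2g}{\epsilon(4-\epsilon^{2})}, & c&=\frac{g}{4-\epsilon^{2}}, \label{pk}\\
&\text{polymer}: & r&=\frac{\sqrt{4+\epsilon^{2}}-\epsilon}{\sqrt{4+\epsilon^{2}}+\epsilon}, & \eta&=\frac{g}{\epsilon\sqrt{4+\epsilon^{2}}}, & c&=0. \label{pp}
\end{align}
Let $\eta_{\pm},c_{\pm}$ be the values for $g=g_{\pm}$. We write
\[
\Psi=\sum_{n}|n+\theta|\varphi_{n}e_{n},\qquad\chi_{n}=(|n+\theta|+c_{\pm})\varphi_{n},
\]
with the upper sign for $n\ge0$ and the lower sign for $n<0$. By (\ref{pois}) the Schr\"{o}dinger equation is $\sum\chi_{n}e_{n}=\Pi_{r}\sum\eta_{\pm}\varphi_{n}e_{n}$. Multiplying by $1-2r\cos t+r^{2}$, we obtain the equivalent recurrence
\begin{equation}
(1+r^{2})\chi_{n}-r(\chi_{n+1}+\chi_{n-1})=\eta_{\pm}(1-r^{2})\varphi_{n}. \label{rec}
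\end{equation}
A three term recurrence in the eigenbasis of the distance was used numerically in \cite{benczik}. Ours is the lattice Coulomb recurrence \cite{kvit,aunola}, with each half of the lattice displaced by the energy dependent amount $c_{\pm}$.

Define the entire function of $x$ and $\eta$
\begin{equation}
F_{\eta}(x)=\frac{{}_{2}F_{1}(-\eta,x;x+1-\eta;r^{2})}{\Gamma(x+1-\eta)}=\sum_{j\ge0}\frac{(-\eta)_{j}(x)_{j}\,r^{2j}}{j!\,\Gamma(x+1-\eta+j)}.
\end{equation}
It obeys the contiguous relation
\begin{equation}
\left[(1+r^{2})x-\eta(1-r^{2})\right]F_{\eta}(x)=r^{2}x(x+1)F_{\eta}(x+1)+F_{\eta}(x-1). \label{cont}
\end{equation}
Indeed the constant terms agree. After removal of a common factor, equality of the coefficients of $r^{2j}$, $j\ge1$, reads
\[
(x-\eta)(j-1-\eta)+(x-\eta+j)\,\frac{(x+\eta)j-(x-1)(j-1-\eta)}{x+j-1}=j(x+1),
\]
which holds because the fraction equals $1+\eta$.

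Put $a_{+}=\theta+c_{+}$, $a_{-}=1-\theta+c_{-}$ and $F_{\pm}=F_{\eta_{\pm}}$. By (\ref{cont}), the equations (\ref{rec}) with $n\ge0$ are solved by
\begin{equation}
\varphi_{n}=C_{+}r^{n+1}(a_{+})_{n}F_{+}(n+a_{+})\quad(n\ge0),\qquad\chi_{-1}=C_{+}F_{+}(a_{+}-1), \label{right}
\end{equation}
and those with negative index by
\begin{equation}
\varphi_{-1-n}=C_{-}r^{n+1}(a_{-})_{n}F_{-}(n+a_{-})\quad(n\ge0),\qquad\chi_{0}=C_{-}F_{-}(a_{-}-1). \label{left}
\end{equation}
These solutions decay exponentially, since $\Gamma(x+1-\eta)F_{\eta}(x)\to(1-r^{2})^{\eta}$ as $x\to+\infty$.

They are nontrivial, and there are no other square summable solutions. It is enough to consider (\ref{right}). If no $n+a_{+}$ vanishes, nontriviality follows from the last limit, and uniqueness from the constancy of the Wronskian of (\ref{rec}). If $a_{+}=-j$ with $j\ge0$ an integer, then $\chi_{j}=0$ and $c_{+}<0$, so $\eta_{+}<0$. The equations with $n>j$ make $\chi_{j+i}$ proportional to $r^{i}\,i!\,F_{+}(i)$ for $i\ge0$. As $F_{+}(0)=1/\Gamma(1-\eta_{+})\ne0$, all these terms vanish. The value $\varphi_{j}$ then determines the rest, and (\ref{right}) is this solution, with $\varphi_{j}\ne0$ for $C_{+}\neq0$.

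It remains to require that (\ref{right}) and (\ref{left}) give the same $\chi_{0}$ and $\chi_{-1}$,
\[
C_{+}ra_{+}F_{+}(a_{+})=C_{-}F_{-}(a_{-}-1),\qquad C_{+}F_{+}(a_{+}-1)=C_{-}ra_{-}F_{-}(a_{-}).
\]
\emph{Hence $E<0$ is a level if and only if}
\begin{equation}
\boxed{\ D\equiv r^{2}a_{+}a_{-}F_{+}(a_{+})F_{-}(a_{-})-F_{+}(a_{+}-1)F_{-}(a_{-}-1)=0,\ } \label{exact}
\end{equation}
\emph{and its wave function is given by (\ref{right}) and (\ref{left}).}

For the Dirichlet choice of $|X|$, with a single charge, the eigenfunctions of $K$ are $\cos(n+\frac12)t$ and $\sin(n+1)t$, $n\ge0$. In each family (\ref{right}) applies, with $a_{+}=\frac12+c$ and $a_{+}=1+c$ respectively. The end conditions are $\chi_{-1}=\chi_{0}$ and $\chi_{-1}=0$, which give
\begin{equation}
r(c+\tfrac12)F_{\eta}(c+\tfrac12)=F_{\eta}(c-\tfrac12)\quad\text{(even states)},\qquad F_{\eta}(c)=0\quad\text{(odd states)}. \label{exactD}
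\end{equation}
For the polymer algebra the odd states have $\nu=1,2,\dots$, so equality does occur on the right of (\ref{main}).

At the single energy $\epsilon=2$ excluded in (\ref{pk}) we have $1/(T+4)=(1+\cos t)/8$. The numbers $g_{\pm}\varphi_{n}$ then obey Bessel's recurrence, whose decaying solution is $J_{|n+\theta|-g_{\pm}/8}(g_{\pm}/8)$, and they are matched at $n=0,-1$ in the same way.

\section{Coulomb levels for a small minimal length}

We return to a single charge $Z>0$ and let $g\to0$ at fixed $\theta$. For the Dirichlet choice we put $\theta=1/2$ in the formulas below. All constants in the error terms depend on $\theta$ only. With $\psi$ the digamma function and $\gamma$ Euler's constant, define
\begin{equation}
\bar\psi=\frac{\psi(\theta)+\psi(1-\theta)}{2},\qquad\Lambda=\ln\frac1g-\bar\psi,\qquad h(\eta)=\psi(1-\eta)+\frac{1}{2\eta}-\ln\eta+2\gamma.
\end{equation}
We have
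\begin{equation}
-h'(\eta)=\sum_{j\ge1}\frac{1}{(j-\eta)^{2}}+\frac{1}{\eta}+\frac{1}{2\eta^{2}}\ge1+\frac{1}{2\eta^{2}}. \label{hp}
\end{equation}
On each interval $(n,n+1)$, $n\ge0$, the function $h$ decreases from $+\infty$ to $-\infty$, so $h(\eta)=\Lambda$ has exactly one root $\eta_{n}$ there. The reflection formula gives $h(\eta)=\pi\cot\pi\eta+O(1)$ for $\eta\ge1/2$. Hence
\begin{equation}
\eta_{0}=\frac{1+o(1)}{2\Lambda},\qquad\eta_{n}=n+\frac1\Lambda+O(\Lambda^{-2})\quad\text{uniformly in }n\ge1. \label{roots}
\end{equation}

Consider first the Kempf or the polymer algebra. For $\epsilon<1$ the parameter $\eta$ decreases with $\epsilon$, and we use it as the variable in the range $\eta\ge1/(4\Lambda)$. Put $w=1-r^{2}$, $\rho=\eta w$ and $\delta=(1+\eta)w$. From (\ref{pk}) and (\ref{pp}),
\begin{equation}
\eta=\frac{g}{2\epsilon}\left(1+O(\epsilon^{2})\right),\quad\rho=g(1+O(\epsilon)),\quad\delta=g\left(1+\frac1\eta\right)(1+O(\epsilon)),\quad0\le c\le g. \label{par}
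\end{equation}
In particular $\epsilon$ and $\delta$ tend to zero uniformly in this range. For non-integer $\eta$ set
\begin{equation}
\xi=\rho\left[h(\eta)+\ln\rho+\bar\psi\right]=\rho\left[h(\eta)-\Lambda+O(g/\eta)\right]. \label{xi}
\end{equation}

The logarithmic connection formula (15.8.10) of \cite{dlmf} gives
\begin{multline}
\Gamma(1-\eta)\Gamma(x+1)F_{\eta}(x)=1-\rho x\sum_{j\ge0}\frac{(1-\eta)_{j}(x+1)_{j}}{j!\,(j+1)!}\,w^{j}\\
\times\left[\ln w+\psi(1-\eta+j)+\psi(x+1+j)-\psi(j+1)-\psi(j+2)\right].
\end{multline}
Here $\psi(1-\eta+j)=\psi(1-\eta)+\sum_{i=1}^{j}(i-\eta)^{-1}$, and
\[
\frac{|(1-\eta)_{j}|}{j!}\le(1+\eta)^{j},\qquad\left|\frac{(1-\eta)_{j}}{j!}\sum_{i=1}^{j}\frac{1}{i-\eta}\right|\le j(1+\eta)^{j}.
\]
For $x$ in a compact subset of $(-1,\infty)$ the other factors grow at most like a power of $j$. So the terms $j\ge1$ of the series add up to $O(\delta)\,(1+|\ln w+\psi(1-\eta)|)$, uniformly in $\eta$. We also have
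\[
\rho\left[\ln w+\psi(1-\eta)+2\gamma\right]=\xi-\frac w2-\rho\bar\psi,\qquad r^{x}=1-\frac{xw}{2}+O(w^{2}).
\]
The function $y(x)=\Gamma(1-\eta)\Gamma(x+1)r^{x}F_{\eta}(x)$ therefore satisfies
\begin{equation}
y(x)=1-x\xi-\rho x\left[\psi(x+1)-1-\bar\psi\right]+O(\delta^{2}+\delta|\xi|). \label{y}
\end{equation}
Using $a\psi(a+1)-(a-1)\psi(a)=\psi(a)+1$ and $c=O(\delta)$, we find
\begin{align}
\Delta_{\pm}&\equiv y(a_{\pm})-y(a_{\pm}-1)=-\xi\mp\frac\rho2\left[\psi(\theta)-\psi(1-\theta)\right]+O(\delta^{2}+\delta|\xi|),\\
M_{\pm}&\equiv\tfrac12\left[y(a_{\pm})+y(a_{\pm}-1)\right]=1\mp(\theta-\tfrac12)\xi+O(\delta+\delta|\xi|).
\end{align}
Consequently
\[
\Gamma(1-\eta)^{2}\,\Gamma(a_{+})\Gamma(a_{-})\,r^{2c}D=M_{+}\Delta_{-}+M_{-}\Delta_{+}=-2\xi+O(\delta^{2}+\delta|\xi|+\delta\xi^{2}).
\]
There is thus a constant $C$ such that, for small $g$,
\begin{equation}
\operatorname{sign}D=-\operatorname{sign}\xi\qquad\text{whenever}\quad C\delta^{2}\le|\xi|\le\frac{1}{C\delta}. \label{window}
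\end{equation}

We apply this at two pairs of points, choosing first a large constant $C_{1}$ and then $g$ small. At $\eta=\eta_{n}\pm C_{1}g$, Eqs.~(\ref{hp}) and (\ref{roots}) show that $h-\Lambda$ has the sign $\mp$ and that
\[
\tfrac14C_{1}g(1+\eta^{-2})\le|h-\Lambda|=O(g\Lambda^{2}).
\]
By (\ref{par}) and (\ref{xi}), $\xi$ has the same sign and lies in the range (\ref{window}). At $\eta=n\pm C_{1}g^{2}$, $n\ge1$, we have $\xi=\pm(1+o(1))/(C_{1}g)$ and $\delta\le3g$, so (\ref{window}) applies again. Since $D$ is continuous in $\eta$, also at the integers, it has zeros
\begin{equation}
\eta=\eta_{n}+O(g)\quad(n\ge0),\qquad\eta=n+O(g^{2})\quad(n\ge1). \label{zeros}
\end{equation}

The same points serve for the conditions (\ref{exactD}). The even one is $\Delta_{+}=0$ with $\theta=1/2$, and $\Delta_{+}$ changes sign between the first pair. At the second pair $y(c)=1+O(\delta+\delta|\xi|)$ is positive while $\Gamma(1-\eta)$ takes opposite signs, so $F_{\eta}(c)$ changes sign.

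Eq.~(\ref{main}) now identifies these zeros and shows that no level has been missed. For the first zero in (\ref{zeros}), $\nu=\eta-c$ lies in $(n,n+\frac12)$ by (\ref{roots}), so this is the level $E_{2n}$. The second is a different zero with $|\nu-n|<\frac12$, so it is $E_{2n-1}$. Write
\begin{equation}
E_{k}=-\frac{mZ^{2}e^{4}}{2\hbar^{2}N_{k}^{2}}.
\end{equation}
Then $N_{k}=g/2\epsilon=\eta+O(g^{2}/\eta)$, so (\ref{zeros}) holds for $N_{k}$ as well. Finally, by (\ref{sandwich}) and the min-max principle, the level $E_{k}$ of any admissible deformation lies between the polymer and Kempf levels with the same $k$, $\ell$ and $K$. We have obtained the following result.

\medskip
\noindent\emph{As $g=4(\Delta x)_{\min}/a_{B}\to0$,}
\begin{equation}
\boxed{\ N_{2n}=\eta_{n}+O(g)\quad(n\ge0),\qquad N_{2n-1}=n+O(g^{2})\quad(n\ge1),\ } \label{asym}
\end{equation}
\emph{uniformly in $n$ and in the admissible deformation, where $\eta_{n}$ is the root of $h(\eta)=\Lambda$ in $(n,n+1)$.}
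\medskip

The equation $h(\eta)=\Lambda$ has the form familiar from the cut-off Coulomb potential and from hydrogen in a strong magnetic field \cite{loudon,hh}. Here the algebra fixes $\Lambda$, including its additive constant. For the two parity invariant choices of $|X|$, namely $\theta=1/2$ and the Dirichlet one,
\begin{equation}
\Lambda=\ln\frac{a_{B}}{(\Delta x)_{\min}}+\gamma,
\end{equation}
which equals $\ln\left(\hbar\mu/\sqrt{\pi}\,mZe^{2}\right)+\gamma$ for the exponential deformation. From (\ref{roots}) we get
\begin{equation}
E_{0}=-\frac{2mZ^{2}e^{4}}{\hbar^{2}}\Lambda^{2}(1+o(1)),\qquad E_{2n}=-\frac{mZ^{2}e^{4}}{2\hbar^{2}n^{2}}\left(1-\frac{2}{n\Lambda}+O(\Lambda^{-2})\right),\quad n\ge1.
\end{equation}
In the limit we recover Loudon's spectrum \cite{loudon}, an infinitely deep ground state and doubly degenerate Balmer levels. The levels $E_{2n-1}$ move at most by the square of the minimal length, which is the order of the corrections reported in \cite{nouicer,brau}. The levels $E_{2n}$ move by its inverse logarithm. This is much larger than the linear shift found for the odd potential in the Kempf algebra \cite{fvt,st}.

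\section{Conclusion}

We have extended the minimal length Coulomb problem from the odd potential to the attractive potential $-Ze^{2}/|X|$. For all admissible deformations, including the exponential one, each level is simple and lies in the optimal interval (\ref{main}), whatever the charge and the minimal length. At a given minimal length the Kempf algebra binds least and the polymer algebra binds most, and the spectra of both are given exactly by (\ref{exact}). For the other admissible deformations we do not have a closed spectral condition, but (\ref{asym}) determines all their levels with a controlled error when the minimal length is small. The minimal length makes the ground state energy finite and splits each Balmer level by an amount that vanishes only logarithmically.

\end{document}
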